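# Which extensions of a right-angled Coxeter group are right-angled Coxeter groups?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham, Eisenberg, Piggott and Ruane gave a sufficient condition on a group $H$ of automorphisms of a right-angled Coxeter group $W$ for $W\rtimes H$ to be a right-angled Coxeter group, and asked for a characterization. We give one, for every $W$ and every $H\le \operatorname{Aut}(W)$. The problem reduces to finite $H$, where the answer is an explicit finite condition in a vector space over $\mathbb F_2$. For finite groups of conjugating automorphisms, the condition is that certain subspaces, one for each generator of $W$, have a common basis.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with vertex set $S$. The *right-angled Coxeter group* (RACG) $W=W_\Gamma$ is generated by $S$, with relations $s^2=1$ for all $s$ and $st=ts$ for adjacent $s,t$. We allow $S=\emptyset$. Any generating set giving such a presentation is called a *basis* of $W$. We write $\operatorname{lk}(s)$ for the set of neighbours of $s$, $\operatorname{st}(s)=\operatorname{lk}(s)\cup\{s\}$, and $W_A=\langle A\rangle$ for $A\subseteq S$.

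Let $\operatorname{Aut}^0(W)$ be the group of automorphisms that send each $s\in S$ to a conjugate of itself. If $D$ is a union of components of $\Gamma\setminus\operatorname{st}(a)$, the *partial conjugation* $\chi_{a,D}$, with *letter* $a$ and *domain* $D$, conjugates the elements of $D$ by $a$ and fixes the other generators.

### Previous results

The best sufficient condition I know of is the following. It contains the theorem of Charney, Ruane, Stambaugh and Vijayan [CRSV] that $\operatorname{Aut}^0(W)$ is a RACG when $\Gamma$ has no separating intersection of links.

**Theorem (Cunningham–Eisenberg–Piggott–Ruane [CEPR]).** *If $\chi_1,\dots,\chi_k$ are pairwise commuting partial conjugations, and those with the same letter have disjoint domains, then $W\rtimes\langle\chi_1,\dots,\chi_k\rangle$ is a RACG.*

The same paper gives necessary conditions in terms of the *involution graph*. Its recognition procedure requires guessing representatives of the conjugacy classes of involutions, and may return "Unknown". In [CEPR, §5] the authors ask for a characterization of all $H\le\operatorname{Aut}(W)$ such that $W\rtimes H$ is a RACG. They also conjecture that an infinite dihedral subgroup of $\operatorname{Out}^0(W)$ never has this property.

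For infinite $H$, the relevant later result is a theorem of Casals-Ruiz and Lopez de Gamiz Zearra [CL] on finitely generated normal subgroups, recalled in §7. For finite $H$, to my knowledge, no necessary and sufficient condition was known even when $|H|=2$.

### New results

Suppose that an automorphism $h$ satisfies $h(s)=usu^{-1}$, and let $a\in S\setminus\operatorname{st}(s)$. Put
$$\lambda_{as}(h)=\text{the number of occurrences of $a$ in $u$, modulo }2 .$$
This is well defined because $C_W(s)=W_{\operatorname{st}(s)}$.

Let $H$ act on $W$, not necessarily faithfully. Call the basis $S$ *admissible* if every $h\in H$ sends every $s\in S$ to a conjugate of some $\pi_h(s)\in S\setminus\operatorname{lk}(s)$. Then $h\mapsto\pi_h$ is an action on $\Gamma$, since conjugates of distinct non-adjacent generators never commute. Let $S^h$ be the set of vertices fixed by $\pi_h$.

Suppose that $S$ is admissible and $H$ is a finite elementary abelian $2$-group. Form the vector space
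$$E=\mathbb F_2^S\oplus H .$$
We identify vectors $x\in\mathbb F_2^S$ with subsets of $S$, and regard $S$ and $H$ as subsets of $E$. The group $H$ acts on $E$ by $k\cdot(x,h)=(\pi_kx,h)$. The space of coinvariants is $E_H=\mathbb F_2^{S/H}\oplus H$. Put $\mu_{as}(x,h)=x_a+\lambda_{as}(h)$ and define
$$\mathcal X=\{v=(x,h): x\subseteq S^h,\ \ \mu_{as}(v)\mu_{sa}(v)=0\text{ for all distinct non-adjacent }a,s\in S^h\},$$
$$Z_s=\{v=(x,h): x\cup\{s\}\subseteq S^h,\ \ \mu_{as}(v)=0\text{ for all }a\in S^h\setminus \operatorname{st}(s)\}.$$
A *subspace of $\mathcal X$* means a linear subspace of $E$ contained in $\mathcal X$.

**Theorem 1.** *Let a finite group $H$ act on a RACG $W$, and let $G=W\rtimes H$.*

*(a) If $G$ is a RACG, then $H$ is an elementary abelian $2$-group and $W$ has an admissible basis. Such a basis occurs in an explicit finite list, given in §5.*

*(b) Suppose that $H$ is an elementary abelian $2$-group and $S$ is any admissible basis. Then $G$ is a RACG if and only if there is a set $T\subseteq\mathcal X$ such that*

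- *(T1) the elements of $T$ have distinct, linearly independent images in $E_H$;*
- *(T2) every maximal subspace of $\mathcal X$ has an $H$-translate spanned by a subset of $T$.*

*In that case $G\cong W_\Lambda$, where $\Lambda$ has vertex set $T$ and distinct $t,t'$ are adjacent when $t+t'\in\mathcal X$.*

In particular, for finite $H$ it is decidable whether $W\rtimes H$ is a RACG. Inside $\operatorname{Aut}^0(W)$, the setting of [CEPR], each $Z_s$ is a linear subspace and the criterion is simpler.

**Theorem 2.** *Let $H\le\operatorname{Aut}^0(W)$ be finite. Then $H$ is an elementary abelian $2$-group, and $W\rtimes H$ is a RACG if and only if $E$ has a basis $B$ such that every $Z_s$, $s\in S$, is spanned by a subset of $B$. Given the values of the $\lambda_{as}$ on a basis of $H$, this can be tested in time polynomial in $\dim E$.*

The next theorem reduces arbitrary $H$ to finite $H$.

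**Theorem 3.** *Let $H\le\operatorname{Aut}(W)$ be any subgroup. Then $W\rtimes H$ is a RACG if and only if the following all hold:*

1. *$H$ is a RACG, so that its centre $Z(H)$ is finite;*
2. *$H=Z(H)\,(H\cap\operatorname{Inn}W)$;*
3. *$W\rtimes Z(H)$ is a RACG.*

*Moreover, every RACG that contains $W$ as a normal subgroup is a split extension of $W$.*

Thus $W\rtimes H$ is never a RACG when $H$ has infinite image in $\operatorname{Out}(W)$, which confirms the conjecture of [CEPR]. That consequence follows quickly from [CL]. The main new content is in Theorems 1 and 2.

The proof has two steps. In §3 we put $H$ in a normal form, by finding a fixed point in a contractible complex. In §4 we use this form to choose canonical representatives of involutions, and show that they give a presentation of $G$.

The complex is a version for RACGs of the McCullough–Miller complex [MM], whose absence is noted in [CEPR, §5]. Its contractibility is proved by the peak reduction method of [CZ, MM]. Analogues for right-angled Artin groups are in [AM, Co].

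## 2. Standard facts

For (F1)–(F3) see [D].

- **(F1)** A word is reduced unless it contains two occurrences of some $s$ separated only by letters of $\operatorname{lk}(s)$. Reduced words for the same element differ by commutations. So the number $|w|_a$ of occurrences of $a$ in a reduced word for $w$ is well defined, and it is the minimum over all words for $w$. We put $|w|=\sum_a|w|_a$.
- **(F2)** Every finite subgroup of $W$ is conjugate into $W_\sigma$ for a clique $\sigma$. Hence $[W,W]$ is torsion-free, and involutions with the same image in $W^{ab}$ are conjugate.
- **(F3)** The centralizer of the product of the elements of a clique $\sigma$ is generated by $\bigcap_{s\in\sigma}\operatorname{st}(s)$.
- **(F4)** $\operatorname{Aut}^0(W)$ is generated by partial conjugations [M].
- **(F5)** (Smith) A finite $p$-group acting simplicially on a finite-dimensional contractible complex fixes a point [B, Ch. III].

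## 3. A normal form for finite groups of automorphisms

### Compatibility

Add an isolated vertex $*$ to $\Gamma$. A partial conjugation $\chi$ with letter $a\in S$ amounts to a partition of $(\Gamma\sqcup\{*\})\setminus\operatorname{st}(a)$ into two *sides*, each a union of components. Its domain is the side not containing $*$, and may be empty. For $b\in S\setminus\operatorname{st}(a)$, let $\chi[b]$ be the side not containing $b$. Then
$$\chi[b]\cap\operatorname{st}(b)=\emptyset. \tag{1}$$

Let $\chi,\eta$ have letters $a,b$. Call them *compatible* if $b\in\operatorname{st}(a)$ or $\chi[b]\cap\eta[a]=\emptyset$. By (1), the second condition says that $\eta[a]\cup\{b\}$ lies in one side of $\chi$.

Suppose that $\chi_{a,D}$ and $\chi_{b,F}$ are compatible and $b\notin\operatorname{st}(a)$. Then
$$b\in D\ \Rightarrow\ F\subseteq D,\qquad\qquad b\notin D,\ a\notin F\ \Rightarrow\ D\cap F=\emptyset. \tag{2}$$
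For the first implication, $*\in\chi_{a,D}[b]$, so $*\notin\chi_{b,F}[a]$ and $\chi_{b,F}[a]=F$. The second is the definition. Evaluating on generators and using (2) shows that compatible partial conjugations commute.

A *compatible group* is a group $P$ generated by pairwise compatible partial conjugations. It is an elementary abelian $2$-group. Each $p\in P$ is a product $\prod_{a\in S}p_a$, where $p_a\in P$ is a possibly trivial partial conjugation with letter $a$. Each $\lambda_{as}$ is a homomorphism on $\operatorname{Aut}^0(W)$, so the domain of $p_a$ is $\{s:\lambda_{as}(p)=1\}$. Hence the *components* $p_a$ depend only on $p$.

If $\chi,\chi'$ have the same letter, then $(\chi\chi')[b]$ is the symmetric difference of $\chi[b]$ and $\chi'[b]$. So all partial conjugations in $P$ are pairwise compatible. It follows that an intersection of compatible groups is compatible: it is generated by the components of its elements.

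### Lengths

**Lemma 4.** *Let $w\in W$.*

*(a) If $p$ lies in a compatible group, then $|p(w)|-|w|=\sum_a\big(|p_a(w)|-|w|\big)$.*

*(b) Let $\chi,\eta$ be partial conjugations with distinct non-adjacent letters $a,b$, and let $Y=\chi[b]\cap\eta[a]$. Moving $Y$ to the other side in each partition gives partial conjugations $\chi^-,\eta^-$, and*
$$|\chi^-(w)|+|\eta^-(w)|\le|\chi(w)|+|\eta(w)|.$$

*Proof.* (a) A partial conjugation $\chi$ with letter $a$ inserts only letters $a$ into a word, and $\chi^2=1$. By (F1),
$$|\chi(w)|_c=|w|_c\quad\text{for all }c\ne a. \tag{3}$$
The components of $p$ commute, so $|p(w)|_a=|p_a(w)|_a$. Summing over $a$ gives (a).

(b) Suppose $y\in Y$ is adjacent to $z\notin\operatorname{st}(a)$. Then $z\in\chi[b]$, so $z\notin\operatorname{st}(b)$ by (1), and so $z\in\eta[a]$. Thus $Y$ is a union of components of the complement of $\operatorname{st}(a)$. The same holds for $b$. So $\chi^-$ and $\eta^-$ are defined.

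Take a reduced word for $w$ and put $*$ at both ends. An *$a$-gap* is a subword $yuz$ with $y,z\notin\operatorname{st}(a)$ and $u$ a possibly empty word in $\operatorname{st}(a)$. Count the letters $a$ in $u$, and add one if $y,z$ are on different sides of $\chi$. The parity of the result, $0$ or $1$, is the *$\chi$-cost* of the gap.

Then $|\chi(w)|_a$ is the total $\chi$-cost of the $a$-gaps. To see this, apply $\chi$ letter by letter and cancel pairs of $a$'s inside each gap. No further $a$'s can cancel, because they lie in different gaps. No other letters can cancel, by (3).

Now delete all letters of $\operatorname{st}(a)\cap\operatorname{st}(b)$ from the word. This changes the cost of no $a$-gap or $b$-gap. Call two consecutive letters a *boundary* if exactly one of them is in $Y$. Every boundary lies in exactly one $a$-gap and exactly one $b$-gap. When we pass to $\chi^-$ and $\eta^-$, a gap changes cost only if exactly one of its ends is in $Y$, and such a gap contains exactly one boundary.

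Consider a boundary with letters $y\in Y$ and $z\notin Y$. By (1),
$$(\operatorname{st}(a)\cup\chi[b])\cap(\operatorname{st}(b)\cup\eta[a])=(\operatorname{st}(a)\cap\operatorname{st}(b))\cup Y .$$
So by symmetry we may assume $z\notin\operatorname{st}(a)\cup\chi[b]$. The boundary is then itself an $a$-gap, and its cost drops from $1$ to $0$. The cost of its $b$-gap rises by at most $1$. Summing over all boundaries proves (b). ∎

### The complex

Let $\mathcal K$ be the simplicial complex with vertex set $\operatorname{Aut}^0(W)$ whose simplices are the nonempty subsets of the cosets $\varphi P$, with $P$ compatible. There are finitely many compatible groups, so $\mathcal K$ is finite-dimensional. It is connected by (F4).

**Theorem 5.** *$\mathcal K$ is contractible.*

*Proof.* Enumerate $W$ as $w_1,w_2,\dots$ and put
$$\|\varphi\|=\Big(\sum_{s\in S}|\varphi^{-1}(s)|,\ |\varphi^{-1}(w_1)|,\ |\varphi^{-1}(w_2)|,\dots\Big),$$
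ordered lexicographically. If $\|\varphi\|=\|\psi\|$, then $\psi^{-1}\varphi\in\operatorname{Aut}^0(W)$ preserves length and so is trivial. Because of the first coordinate, each vertex has only finitely many vertices below it.

Build $\mathcal K$ by adding the vertices in increasing order. We show that the link of each new vertex $\varphi$ in the part already built is empty or contractible. Then every component at every stage is contractible, and components never merge. Since $\mathcal K$ is connected, the theorem follows.

Put $\delta(p)=\|\varphi p\|-\|\varphi\|$. The link in question is covered by the simplices $\{\varphi p:p\in P,\ \delta(p)<0\}$, one for each compatible group $P$. Let $\mathcal R$ be the flag complex whose vertices are the partial conjugations with $\delta<0$, two being joined when they are compatible. It is covered by the simplices spanned by its vertices in each $P$.

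Lemma 4(a) gives $\delta(p)=\sum_a\delta(p_a)$. So in either cover, the simplices indexed by $P_1,\dots,P_r$ meet exactly when $\bigcap P_i$ contains a vertex of $\mathcal R$. By the nerve lemma, the link is homotopy equivalent to $\mathcal R$.

Assume $\mathcal R\neq\emptyset$. Let $\chi$, with letter $a$, be a partial conjugation minimizing $\delta$. Call a vertex $\eta$ of $\mathcal R$ *bad* if it is not compatible with $\chi$. We delete the bad vertices one at a time, in order of nondecreasing $|\eta[a]|$.

Let $\eta$, with letter $b$, be next, and take $Y,\chi^-,\eta^-$ from Lemma 4(b). Since $\delta(\chi^-)\ge\delta(\chi)$, that lemma gives $\delta(\eta^-)\le\delta(\eta)<0$. So $\eta^-$ is a vertex of $\mathcal R$. It is adjacent to $\eta$, and it is not bad.

We claim that every remaining neighbour $\zeta$ of $\eta$ is compatible with $\eta^-$. Let $c$ be the letter of $\zeta$. We may assume $c\notin\operatorname{st}(b)$.

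- If $c\notin\eta[a]$, then $\eta^-[c]=\eta[a]\setminus Y\subseteq\eta[c]$, and the claim follows.
- If $c\in\eta[a]$, then $c\notin\operatorname{st}(a)$, and compatibility gives $\zeta[b]\cup\{c\}\subseteq\eta[a]$. Hence $\zeta[a]=\zeta[b]$ is a proper subset of $\eta[a]$. By the order of deletion, $\zeta$ is not bad. So $\zeta[b]\cup\{c\}$ lies in one side of $\chi$, and therefore in $Y$ or in $\eta[a]\setminus Y$. In both cases it lies in one side of $\eta^-$.

So the link of $\eta$ is a cone with apex $\eta^-$, and deleting $\eta$ preserves the homotopy type. At the end we are left with a cone with apex $\chi$. ∎

Write the elements of $\operatorname{Aut}^0(W)\rtimes\operatorname{Aut}(\Gamma)$ as $h=p_h\pi_h$.

**Corollary 6.** *Let $H\le\operatorname{Aut}^0(W)\rtimes\operatorname{Aut}(\Gamma)$ have prime power order. After conjugating $H$ by an element of $\operatorname{Aut}^0(W)$, all the $p_h$, $h\in H$, lie in one compatible group $P$ that is normalized by every $\pi_h$.*

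*Proof.* The group $H$ acts on $\mathcal K$ by $h\cdot\varphi=p_h\pi_h\varphi\pi_h^{-1}$. By Theorem 5 and (F5), it preserves a simplex. After conjugation this simplex contains the vertex $1$. Then all the $p_h=h\cdot1$ lie in one compatible group. Let $P$ be generated by their components. We have $\pi_hp_k\pi_h^{-1}=p_h^{-1}p_{hk}\in P$, and the components of this element are the $\pi_h$-conjugates of those of $p_k$. So $\pi_h$ normalizes $P$. ∎

## 4. Involutions and a presentation

Throughout this section $H$ is a finite elementary abelian $2$-group, $S$ is admissible, and $G=W\rtimes H$.

### A good basis

Replacing $S$ by $\varphi(S)$, with $\varphi\in\operatorname{Aut}^0(W)$, does not change $\pi$, $\mathcal X$ or the sets $Z_s$. Indeed, let $a,s\in S^h$ be distinct and non-adjacent. The normal closure $N$ of $S\setminus\{a,s\}$ is $h$-invariant and is the same for both bases. On $W/N\cong D_\infty$, the automorphism $h$ preserves both classes of involutions, so it is conjugation by a unique element $d$. In either basis, $\lambda_{as}(h)$ is the $a$-coordinate of $d$ in $(W/N)^{ab}$.

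We may therefore assume that the image of $H$ in $\operatorname{Aut}(W)$ has the form given by Corollary 6. Write $a\prec b$ if $b\in D$ for some $\chi_{a,D}\in P$. By (2), this is a strict partial order, and it is $\pi$-invariant.

Order the $H$-orbits in $S$ by the number of $\prec$-predecessors of their elements, breaking ties arbitrarily. Order each orbit arbitrarily. This gives a total order $<$ on $S$ with the following properties.

- **(N1)** If $a\prec b$, then $a\notin\operatorname{st}(b)$ and the orbit of $a$ strictly precedes that of $b$.
- **(N2)** For $h\in H$ and $s\in S$ we have $h(s)=c_1\cdots c_m\,\pi_h(s)\,c_m\cdots c_1$, where $c_1<\dots<c_m$ and every $c_i\prec\pi_h(s)$.
- **(N3)** If $a\prec b$ and $b\in S^h$, then $a\in S^h$.
- **(N4)** If $c\prec b$ and $a\in\operatorname{st}(b)\setminus\operatorname{st}(c)$, then $c\prec a$.

Property (N1) is clear, and (N4) holds because domains are unions of components.

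For (N2), let the $c_i$ be the letters of the components of $p_h$ that move $\pi_h(s)$. Apply the other components first, and then these in increasing order. The component with letter $c_j$ fixes $c_i$ for $i<j$, which gives the formula.

For (N3), both $a$ and $\pi_h(a)$ are predecessors of $b$, and they are not adjacent. If they were distinct, they would be comparable by (2). This is impossible, since they lie in the same orbit.

The rest of this section uses only these properties of $\prec$ and $<$. They are inherited by every initial segment of $S$ that is a union of orbits. By (N2), $\lambda_{as}(h)=0$ unless $a\prec s$.

### Labels and standard elements

For $g=wh\in G$, let $\bar w\subseteq S$ be the image of $w$ in $W^{ab}=\mathbb F_2^S$. The *label* of $g$ is
$$\ell(g)=(\bar w\cap S^h,\ h)\in E .$$
Conjugating $g$ by $u\in W$ adds $\bar u+\pi_h\bar u$ to $\bar w$, so it does not change the label. Conjugating by $k\in H$ changes the label to $k\cdot\ell(g)$.

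For $v=(x,h)$ with $x=\{a_1<\dots<a_r\}\subseteq S^h$, put
$$e(v)=a_r\cdots a_1h\in G .$$
Then $\ell(e(v))=v$.

**Lemma 7.** *For every $b\in S$ we have $\ell(C_G(b))\subseteq Z_b$ and $e(Z_b)\subseteq C_G(b)$.*

*Proof.* Write $h(b)$ as in (N2). If $wh$ commutes with $b$, then $b\in S^h$ and $wc_1\cdots c_m\in W_{\operatorname{st}(b)}$. So $\ell(wh)\in Z_b$.

Conversely, let $(x,h)\in Z_b$. By (N3), $x\setminus\operatorname{st}(b)=\{c_1,\dots,c_m\}$. If $a\in x\cap\operatorname{st}(b)$ and $a<c_i$, then $a$ commutes with $c_i$ by (N4). So $e(x,h)=y\,c_m\cdots c_1h$ with $y\in W_{\operatorname{st}(b)}$, and this element commutes with $b$. ∎

### Removing the last orbit

Suppose $S\ne\emptyset$, and let $O$ be the last orbit. No two of its elements are adjacent. By (N1) and (N2), $W_1=W_{S\setminus O}$ is $H$-invariant. Let $G_1=W_1\rtimes H$, and let $\mathcal X_1$ be the set $\mathcal X$ of $G_1$. For $b\in O$ put $C_b=G_1\cap C_G(b)$, so that $C_b\cap W=W_{\operatorname{lk}(b)}$.

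The group $W$ is the amalgam of $W_1$ with the groups $W_{\operatorname{st}(b)}$, $b\in O$, along the groups $W_{\operatorname{lk}(b)}$. The vertices of its Bass–Serre tree are the cosets in $W/W_1=G/G_1$ and, by (F3), the conjugates of the elements of $O$. Edges join $wG_1$ to $wbw^{-1}$, for $w\in W$ and $b\in O$.

Since $h(b)$ is a $W_1$-conjugate of $\pi_h(b)$, the whole group $G$ acts on this tree, transitively on edges. The vertex $b$ has just two neighbours, $G_1$ and $bG_1$. Therefore, for every $b\in O$,
$$C_G(b)=C_b\times\langle b\rangle,\qquad G=G_1*_{C_b}\big(C_b\times\langle b\rangle\big). \tag{4}$$

There is a matching decomposition of $\mathcal X$:
$$\mathcal X=\mathcal X_1\ \sqcup\ \bigsqcup_{b\in O}\big(b+(\mathcal X_1\cap Z_b)\big). \tag{5}$$
To see this, let $v=(x,h)$ with $x\subseteq S^h$. For $b\in O\cap S^h$ every $\lambda_{ba}(h)$ vanishes, so the equation for the pair $\{a,b\}$ reads $x_b\,\mu_{ab}(v)=0$. The equations involving $O$ thus say that $v\in Z_b$ for each $b\in x\cap O$. This forces $|x\cap O|\le1$, and $v\in Z_b$ is equivalent to $v+b\in Z_b$. The other equations say that $(x\setminus O,h)\in\mathcal X_1$.

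Note also that $e(b+v)=b\,e(v)$ for $v\in\mathcal X_1\cap Z_b$.

**Proposition 8.**

*(a) If $v,v',v+v'\in\mathcal X$, then $e(v)e(v')=e(v+v')$.*

*(b) Every finite subgroup of $G$ is $W$-conjugate to $e(L)$ for a subspace $L$ of $\mathcal X$.*

*Consequently $\ell$ maps each finite subgroup isomorphically onto a subspace of $\mathcal X$. The set $\mathcal X$ consists of the labels of the elements of finite order, and is $H$-invariant.*

*Proof.* We use induction on $|S|$. If $S=\emptyset$, then $\mathcal X=H=G$.

(a) By (5), each of the three vectors involves at most one element of $O$. Their sum is zero. So either all three lie in $\mathcal X_1$, or exactly two of them involve the same $b\in O$ and the third lies in $\mathcal X_1$. The first case is the induction hypothesis.

In the second case, remove $b$ from those two vectors. The identity holds for the resulting three vectors of $\mathcal X_1$. By (5) and Lemma 7, $b$ commutes with two of the corresponding group elements, hence with all three. Restoring $b$ gives (a).

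(b) A finite subgroup $A$ fixes a vertex of the tree. If $A$ is $W$-conjugate into $G_1$, we use induction. Otherwise, after conjugating by an element of $W$, we have $A\le A_1\times\langle b\rangle$ with $b\in O$ and $A_1\le C_b$ finite.

By induction, $uA_1u^{-1}=e(L_1)$ for some $u\in W_1$ and some subspace $L_1$ of $\mathcal X_1$. By Lemma 7, $L_1=\ell(A_1)\subseteq Z_b$ and $e(L_1)\le C_b$.

Let $N$ be the kernel of the retraction $W\to W_{\operatorname{lk}(b)}$. The group $C_b$ normalizes $N$ and meets it trivially. Write $u=nu'$ with $n\in N$ and $u'\in W_{\operatorname{lk}(b)}$. For $g\in A_1$, the elements $ugu^{-1}$ and $u'gu'^{-1}$ lie in $C_b$ and are congruent modulo $N$. So they are equal.

Hence $u'$ conjugates $A_1\times\langle b\rangle$ to $e(L_1+\langle b\rangle)$, and $L_1+\langle b\rangle\subseteq\mathcal X$ by (5). By (a), every subgroup of this group has the form $e(L)$. ∎

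### The presentation

Call $I\subseteq\mathcal X$ a *transversal* if it meets each $H$-orbit at most once and contains an $H$-translate of every subspace of $\mathcal X$. For a transversal $I$, a set $L\subseteq\mathcal X$ and $k\in H$,
$$kL\subseteq I\ \Longrightarrow\ k\text{ fixes }L\cap I\text{ pointwise}. \tag{6}$$
Define
$$U(I)=\langle\, y_v\ (v\in I)\mid y_vy_{v'}=y_{v+v'}\text{ whenever }v,v',v+v'\in I\,\rangle .$$

**Proposition 9.** *If $I$ is a transversal, then $y_v\mapsto e(v)$ defines an isomorphism $U(I)\to G$.*

*Proof.* The map is a homomorphism by Proposition 8(a). We use induction on $|S|$. If $S=\emptyset$, then $I=H$ and the claim is clear.

Otherwise $I_1=I\cap\mathcal X_1$ is a transversal for $G_1$. Let $b$ be the unique element of $O\cap I$, let $H_b=\{h:\pi_h(b)=b\}$, and put $J=I_1\cap Z_b$.

*Step 1: $I=I_1\sqcup(b+J)$.* If $v\in J$, then $\langle b,v\rangle\subseteq\mathcal X$ by (5). Some translate of this subspace lies in $I$, and by (6) that translate is $\langle b,v\rangle$ itself. So $b+v\in I$.

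Conversely, an element of $I\setminus I_1$ has the form $b'+v'$ with $b'\in O$ and $v'\in\mathcal X_1\cap Z_{b'}$. Choose $k$ with $k\langle b',v'\rangle\subseteq I$. Then $kb'=b$, and (6) gives $b'+v'=b+kv'$. Here $kv'\in I_1$, and $kv'\in Z_b$ by (5).

*Step 2: $e(J)$ generates $C_b$.* Let $C=\langle e(J)\rangle$. Lemma 7 gives $C\le C_b$.

For $h\in H_b$, write $h(b)$ as in (N2), and put
$$v_h=(\{c_1,\dots,c_m\},h)\in Z_b,\qquad \beta_h=e(v_h)=c_m\cdots c_1h\in C_b .$$
The subgroup generated by the $\prec$-predecessors of $b$ is $h$-invariant, so it contains $\beta_h^2$. It meets $C_W(b)$ trivially by (N1). Hence $\beta_h^2=1$, and $v_h\in\mathcal X_1$ by Proposition 8.

Choose $k$ with $k\langle b,v_h\rangle\subseteq I$. Then $k\in H_b$, so $kv_h=v_h$ by (N3). Thus $v_h\in J$ and $\beta_h\in C$.

Every element of $C_b$ lies in $W_{\operatorname{lk}(b)}\beta_h$ for some $h\in H_b$. It remains to show that each $s\in\operatorname{lk}(b)$ lies in $C$, which we do by induction along $<$.

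Translating $\langle b,s\rangle$ into $I$, we find $h\in H_b$ with $s'=\pi_h(s)\in J$. By (N2),
$$\beta_hs\beta_h^{-1}=ws'w^{-1},$$
where $w$ is a word in predecessors of $b$ and predecessors of $s'$. The left side lies in $W_{\operatorname{lk}(b)}$. Applying the retraction onto $W_{\operatorname{lk}(b)}$, we may assume that $w$ involves only letters of $\operatorname{lk}(b)$ that are predecessors of $s'$. These letters are smaller than $s$ by (N1), so they lie in $C$. Hence $s\in C$.

*Step 3.* By (4) and Step 2,
$$G=\langle\, G_1,\ b\mid b^2=1,\ [b,e(v)]=1\ (v\in J)\,\rangle .$$
In $U(I)$ we have $y_b^2=y_0=1$ and $y_by_v=y_{b+v}=y_vy_b$ for $v\in J$. So the homomorphism $G_1\cong U(I_1)\to U(I)$ extends to $G$ by $b\mapsto y_b$. By Step 1, the extension sends $e(v)$ to $y_v$ for every $v\in I$. These elements generate $G$, so it is the required inverse. ∎

## 5. Proof of Theorem 1

### Part (b)

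Suppose that $G$ is a RACG with basis $\Omega$, and put $T=\ell(\Omega)\subseteq\mathcal X$. We have $G^{ab}=E_H$. An element $g$ of finite order is conjugate to $e(\ell(g))$, so its image in $G^{ab}$ is the class of $\ell(g)$. This proves (T1).

Let $M$ be a maximal subspace of $\mathcal X$. By (F2), the finite group $e(M)$ is conjugate into $\langle\tau\rangle$ for a clique $\tau\subseteq\Omega$. Taking labels gives $kM\subseteq\operatorname{span}\ell(\tau)\subseteq\mathcal X$ for some $k\in H$. Since $kM$ is maximal, $kM=\operatorname{span}\ell(\tau)$. This proves (T2).

Conversely, suppose that $T$ satisfies (T1) and (T2), and put $I=\mathcal X\cap\operatorname{span}T$. By (T1), $I$ meets each orbit at most once. By (T2), it is a transversal. So $G\cong U(I)$ by Proposition 9.

Let $L$ be a subspace contained in $I$. Choose a maximal subspace $M\supseteq L$ of $\mathcal X$, and $k\in H$ such that $kM=\operatorname{span}\tau$ with $\tau\subseteq T$. By (6), $L\subseteq\operatorname{span}\tau\subseteq I$. In particular $\tau$ is a clique of $\Lambda$.

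Apply this to $L=\langle v\rangle$ for each generator of $U(I)$, and to $L=\langle v,v'\rangle$ for each relation. It shows that
$$y_{t_1+\dots+t_r}\mapsto t_1\cdots t_r\qquad(t_i\in T\text{ distinct})$$
defines a homomorphism $U(I)\to W_\Lambda$, and that $t\mapsto y_t$ defines its inverse. ∎

### Part (a)

Let $S$ be any basis of $W$. Let $V=W^{ab}$, and let $V_\tau$ be the span of $\tau\subseteq S$. Call a clique *closed* if it is an intersection of maximal cliques.

Let $f\in GL(V)$ preserve $V_\sigma$ for every maximal clique $\sigma$. Identifying $W_\sigma$ with $V_\sigma$ gives automorphisms of the groups $W_\sigma$ that agree on intersections. They define an automorphism $\tilde f$ of $W$, as in [T]. The finite list in the theorem consists of the bases $\tilde f(S)$.

Suppose that $G$ is a RACG. By (F2), $H$ is an elementary abelian $2$-group. It permutes the conjugacy classes of maximal finite subgroups of $W$. So it permutes the subspaces $V_\tau$ with $\tau$ closed, and we write $hV_\tau=V_{h\tau}$.

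If $h\tau=\tau$, then $h(W_\tau)$ is conjugate to $W_\tau$ by (F2). So some element $wh$ normalizes $W_\tau$. As $[G,G]$ is torsion-free, $wh$ centralizes $W_\tau$. Hence $h$ acts trivially on $V_\tau$.

For closed $\tau$, let $\tau^\circ$ be the set of its vertices that lie in no smaller closed clique. The nonempty sets $\tau^\circ$ partition $S$. Each $\tau^\circ$ is a basis of $V_\tau$ modulo the sum of the $V_{\tau'}$ over closed $\tau'\subsetneq\tau$.

Choose a representative $\tau$ of each $H$-orbit of closed cliques. The set $h(\tau^\circ)\subseteq V$ depends only on $h\tau$, since the stabilizer of $\tau$ acts trivially on $V_\tau$. Let $f$ be a linear map sending each $(h\tau)^\circ$ bijectively onto $h(\tau^\circ)$. By induction on the size of a closed clique $\rho$, we have $f(V_\rho)=V_\rho$. So $f$ is invertible, and $H$ permutes $f(S)$.

By (F2), $H$ then permutes the conjugacy classes of the elements of $\tilde f(S)$. If some $s$ in this basis were adjacent to $\pi_h(s)$, then $s\,\pi_h(s)$ would be an involution in $[G,G]$, which is impossible. So $\tilde f(S)$ is admissible. ∎

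## 6. Proof of Theorem 2, and examples

By Corollary 6, every Sylow subgroup of $H$ is conjugate into a compatible group. So $H$ is an elementary abelian $2$-group. The basis $S$ is admissible with $\pi$ trivial, and we normalize it as in §4. Now $\ell\colon G\to E$ is the abelianization map, each $\mu_{as}$ is linear, and $Z_s=\ell(C_G(s))$ by Lemma 7.

**Necessity.** Let $G$ be a RACG with basis $\Omega$. By (F2) and (F3), each $C_G(s)$ is conjugate to a subgroup generated by a subset of $\Omega$. Take $B=\ell(\Omega)$.

**Sufficiency.** We show that every maximal subspace $M$ of $\mathcal X$ is an intersection of subspaces $Z_s$. Then $M$ is spanned by a subset of $B$, and Theorem 1(b) applies with $T=B\cap\mathcal X$.

A vector space is not the union of two proper subspaces. So for distinct non-adjacent $a,s$,
$$\mu_{as}|_M=0\quad\text{or}\quad\mu_{sa}|_M=0. \tag{7}$$
Let $\sigma=S\cap M$, which is a clique. If $s\in\sigma$, then $\mu_{sa}(s)=1$ and (7) give $M\subseteq Z_s$. Conversely, if $M\subseteq Z_s$, then $\langle e(M),s\rangle$ is finite by Lemma 7, so $s\in M$ by maximality. Thus $\sigma=\{s:M\subseteq Z_s\}$.

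Suppose that the set $\Delta$ of vertices adjacent to every element of $\sigma$ is nonempty. Let $s$ be the largest element of $\Delta$ whose coordinate $x_s$ does not vanish on $M$. If there is no such element, let $s$ be the least element of $\Delta$. We check that $\mu_{as}|_M=0$ for every $a\notin\operatorname{st}(s)$.

- If $a\notin\Delta$, then $a\notin\operatorname{st}(t)$ for some $t\in\sigma$. Since $s$ and $t$ are adjacent, $\lambda_{as}=\lambda_{at}$ on partial conjugations, and hence on $H$. So $\mu_{as}=\mu_{at}$, which vanishes on $M$.
- If $a\in\Delta$ and $a>s$, then $\mu_{as}=x_a$, which vanishes on $M$ by the choice of $s$.
- If $a\in\Delta$ and $a<s$, then $\mu_{sa}=x_s$ does not vanish on $M$, and (7) applies.

Hence $s\in\sigma$, a contradiction. So $\sigma$ is a maximal clique, and $C_G(W_\sigma)$ is finite by (F3). Lemma 7 and Proposition 8 now give $M\subseteq\bigcap_{s\in\sigma}Z_s\subseteq\mathcal X$. By maximality, $M=\bigcap_{s\in\sigma}Z_s$.

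**The algorithm.** Assume $E\neq0$. Choose greedily a maximal subset $A\subseteq S$ with $M=\bigcap_{s\in A}Z_s\ne0$, the empty intersection being $E$. Put $Y=\sum_{s\notin A}Z_s$.

If a common basis exists, then $M$ and $Y$ are spanned by disjoint subsets of it. So $M\cap Y=0$, and the images of the $Z_s$ in $E/M$ have a common basis.

Conversely, suppose these two conditions hold. Choose a complement $E'\supseteq Y$ of $M$. Every $Z_s$ equals $(Z_s\cap M)\oplus(Z_s\cap E')$. So a common basis in $E'\cong E/M$, together with any basis of $M$, is a common basis in $E$.

The recursion has at most $\dim E$ steps, each performed by Gaussian elimination. ∎

**Example 1 (the theorem of [CEPR]).** Let the $\chi_i$ be as in that theorem and nontrivial, and let $S_a$ be the set of those with letter $a$. Take
$$B=\{\chi_1,\dots,\chi_k\}\cup\Big\{a+\sum_{\chi\in S_a}\chi:\ a\in S\Big\}.$$
Every $\mu_{as}$ is a coordinate function for $B$, so Theorem 2 applies.

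**Example 2 (a case not covered by [CEPR]).** Let $\Gamma$ consist of four isolated vertices $a,b,p,q$, and let $h=\chi_{p,\{a\}}\chi_{q,\{b\}}$. The matrix $(\lambda_{st}(h))$ has two nonzero rows, so $h$ is not conjugate in $\operatorname{Aut}(W)=\operatorname{Aut}^0(W)\rtimes\operatorname{Sym}(4)$ to a partial conjugation. We have
$$Z_a=\langle a,\,p+h\rangle,\quad Z_p=\langle p+h,\,h\rangle,\quad Z_q=\langle h,\,q+h\rangle,\quad Z_b=\langle q+h,\,b\rangle .$$
So $W\rtimes\langle h\rangle$ is the RACG of a path with five vertices.

**Example 3 (the involution graph is not enough).** This is a variant of an example in [CEPR]. Let $\Gamma$ be a triangle $a_1a_2a_3$ together with isolated vertices $b_0,\dots,b_3$. Let $h$ fix the $a_j$ and conjugate $b_0,\dots,b_3$ by $1,a_1,a_2,a_1a_2$ respectively.

The lines $Z_{a_1}\cap Z_{b_i}$ are spanned by $h$, $h+a_1$, $h+a_2$ and $h+a_1+a_2$. A common basis would contain all four vectors, but they sum to zero. So $W\rtimes\langle h\rangle$ is not a RACG.

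Its involution graph joins two conjugacy classes of involutions when they have commuting representatives. By Proposition 8, this graph is $K_{15}$ with four triangles attached at distinct vertices. That is also the involution graph of the RACG defined by $K_4$ with a pendant edge at each vertex.

## 7. Proof of Theorem 3

We use the following case of [CL, Corollary 1.5].

> Let $N$ be a finitely generated normal subgroup of a RACG $R$ with trivial centre. If $N$ meets every irreducible direct factor of $R$ nontrivially, then $R/N$ is finite-by-abelian.

Since $R/N$ is generated by finitely many involutions, it is then finite.

**Structure of normal inclusions.** Let $G$ be any RACG containing $W$ as a normal subgroup. Write $G=Z(G)\times R_1\times\dots\times R_m$, where the $R_i$ are the infinite irreducible factors. They have trivial centre. Let $K$ be the product of those $R_i$ to which $W$ projects trivially, and let $G_0$ be the product of $Z(G)$ and the other $R_i$. Then $G=G_0\times K$ and $W\le G_0$.

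For each factor $R_i$ of $G_0$ we have $1\ne[W,R_i]\le W\cap R_i$. The quoted result, applied to the image of $W$ in $G_0/Z(G)$, shows that $Q=G_0/W$ is finite.

Let $\Sigma$ be the Davis complex of $G_0$. Both $\Sigma$ and the Davis complex of $W$ are classifying spaces for proper actions of $W$ [D], so they are $W$-homotopy equivalent. Hence $\Sigma/W$ is homotopy equivalent to the Davis chamber of $W$, which is a cone.

By (F5), each Sylow subgroup of $Q$ fixes a point of $\Sigma/W$. Point stabilizers in $Q$ are images of finite subgroups of $G_0$, and those are elementary abelian $2$-groups. So $Q$ is a $2$-group, and is itself the image of such a subgroup $A$. A complement $A_0$ of $A\cap W$ in $A$ gives
$$G=(W\rtimes A_0)\times K .$$
This proves the last assertion of the theorem.

**Necessity.** Suppose that $G=W\rtimes H$ is a RACG. Then $H\cong Q\times K$ is a RACG with centre $Q$, and $W\rtimes Z(H)=G_0$ is a RACG. The group $K$ centralizes $W$, so its image in $H$ consists of inner automorphisms. This proves conditions 1–3.

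**Sufficiency.** Assume conditions 1–3. Write $H=Z\times K$, where $Z=Z(H)$ and $K$ is a RACG. By condition 2, we can multiply each basis element of $K$ by an element of $Z$ so that it becomes inner. The new elements generate another complement of $Z$, so we may assume $K\le\operatorname{Inn}W$.

The centre of $W$ is a direct factor. So there is a homomorphism $k\mapsto w_k$ from $K$ to $W$ such that $k$ is conjugation by $w_k$.

Each $z\in Z$ commutes with $k$, so $z(w_k)w_k^{-1}$ lies in the finite group $Z(W)$. This element is a commutator in the RACG $W\rtimes Z$, so it is trivial by (F2). Hence the elements $w_k^{-1}k$ centralize $W\rtimes Z$. They form a complement to it that is isomorphic to $K$. Therefore $W\rtimes H\cong(W\rtimes Z)\times K$ is a RACG. ∎
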